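\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\strext}{\operatorname{str-ext}}
\newcommand{\strexp}{\operatorname{str-exp}}
\newcommand{\dent}{\operatorname{dent}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ejem}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extreme and exposed points in ultrapowers]{Extreme and exposed points in ultrapowers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

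\begin{abstract}
Let $C$ be a bounded convex subset of a Banach space $X$ and let $\U$ be a countably incomplete ultrafilter. Garc\'ia-Lirola, Grelier and Rueda Zoca proved that the extreme points of $C_\U$ are strongly extreme, and that the points exposed by elements of $(X^*)_\U$ are strongly exposed. We prove each statement in a few lines, by observing that an explicit positive function attains its minimum. The proof shows that the exposing functional is itself strongly exposing, which answers a question of those authors. Computing the minimum also yields their results on uniform families of extreme, denting and strongly exposed points.
\end{abstract}

\maketitle

\section{Introduction}

Ultrapowers turn approximate statements about a Banach space into exact ones, which accounts for much of their use in the local theory (see \cite{Heinrich,Stern}). As a consequence, geometric properties that differ in general may coincide in an ultrapower. For example, if $\U$ is a free ultrafilter on $\mathbb N$, then $X_\U$ is uniformly convex as soon as it is strictly convex.

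Pointwise phenomena of this kind were studied by J.~Talponen, who showed that a norm-one vector is a strongly extreme point of $B_X$ exactly when its canonical image is an extreme point of $B_{X_\U}$ \cite[Theorem~2.1]{Talponen}. Later, L.~Garc\'ia-Lirola, G.~Grelier and A.~Rueda Zoca considered arbitrary points of the ultrapower $C_\U$ of a bounded convex set $C$. Their main result says that, if $\U$ is countably incomplete, then every extreme point of $C_\U$ is strongly extreme and every point exposed by an element of $(X^*)_\U$ is strongly exposed \cite[Theorems~3.8 and~3.20]{GGR}. For each statement they first treat the points in the canonical copy of $C$. They then pass to a second ultrapower, identify it with an ultrapower over a product ultrafilter, and return to $C_\U$ by an inductive diagonal construction.

The purpose of this note is to replace all these steps with the argument one would use for a compact set: a strictly positive function that attains its minimum is bounded away from zero. Although $C_\U$ need not be compact, the functions we need are computed coordinatewise, so they can be minimised one coordinate at a time. No second ultrapower, diagonalisation or case distinction is involved, and no outside result is used.

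The attainment of such minima is not new. In the model theory of metric structures it is a form of \L o\'s's theorem and of countable saturation, and it is well known there that saturation makes implications between exact conditions uniform \cite[Sections~5 and~7]{BBHU}. The closest earlier argument we know is the proof of \cite[Theorem~2.6]{Talponen}. There, almost optimal coordinates are selected from a sequence of functionals to show that G\^ateaux smooth points in an ultrapower of a superreflexive space are Fr\'echet smooth. By \v Smulyan's lemma, that result is a special case of Theorem~\ref{th:exp} below. Our contribution is to reduce each of the two theorems of \cite{GGR} to a single unconstrained minimisation.

The note is arranged as follows. Section~\ref{sec:notation} contains the terminology and the only lemma. In Section~\ref{sec:main} we prove the main result (Theorems~\ref{th:ext} and~\ref{th:exp}). The statement on exposed points comes out in the stronger form $\exp_{(X^*)_\U}(C_\U)=\strexp_{(X^*)_\U}(C_\U)$, which is left open after \cite[Theorem~3.20]{GGR}.

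Section~\ref{sec:uniform} is a complement, and is not needed for the main result. There the same lemma gives criteria, in terms of the $x_i$, for $(x_i)_\U$ to be strongly extreme, denting or strongly exposed, and from them we recover the stability results of \cite[Section~3]{GGR}. We do not revisit the results of \cite{GGR} on super weakly compact and uniformly convex sets. Statements in \cite{GGR} and \cite{Talponen} are numbered as in the arXiv versions.

\section{Notation and auxiliary results}\label{sec:notation}

\subsection{Filters}

Let $\U$ be an ultrafilter on a set $I$. Every bounded family of real numbers has a limit along $\U$, and these limits preserve non-strict inequalities, sums and finite maxima. We call $\U$ \textit{countably incomplete} (CI) if there are sets $I_1,I_2,\ldots\in\U$ with empty intersection. In that case the numbers $a_i=1/\min\{n: i\notin I_n\}$ satisfy
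\begin{equation}\label{eq:CI}
0<a_i\leq1\quad\text{for all } i\in I,\qquad \lim_\U a_i=0,
\end{equation}
because $a_i<1/n$ on $I_1\cap\dots\cap I_n\in\U$.

\begin{lema}\label{lem:min}
Let $\U$ be an ultrafilter on $I$ and let $(g_i)_{i\in I}$ be a uniformly bounded family of real functions on a non-empty set $S$. Put $g(s)=\lim_\U g_i(s_i)$ for $s=(s_i)\in S^I$. Then $\inf g=\lim_\U\inf g_i$. If $\U$ is CI, then $g$ attains its infimum.
\end{lema}

\begin{proof}
Let $m=\lim_\U\inf g_i$. Clearly $g\geq m$. Given numbers $0<a_i\leq 1$, choose $t_i\in S$ with $g_i(t_i)<\inf g_i+a_i$. Then $g(t)\leq m+\lim_\U a_i$. Taking the $a_i$ equal to a small constant gives $\inf g=m$, and taking them as in \eqref{eq:CI} gives $g(t)=m$.
\end{proof}

\subsection{Banach spaces and ultraproducts}

As in \cite{GGR}, Banach spaces are real. The ultrapower $X_\U$ consists of the bounded families $(x_i)_{i\in I}$ in $X$, modulo those with $\lim_\U\norm{x_i}=0$. The class of $(x_i)$ is written $(x_i)_\U$, and its norm is $\lim_\U\norm{x_i}$. Constant families define an isometric embedding $\J\colon X\to X_\U$. An element $f=(f_i)_\U$ of $(X^*)_\U$ acts on $X_\U$ by $f((x_i)_\U)=\lim_\U f_i(x_i)$. For a bounded set $C\subset X$, not necessarily closed, we put $C_\U=\{(x_i)_\U: x_i\in C\text{ for all }i\}$. Representatives of points of $C_\U$ are always taken in $C^I$.

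\subsection{Extremal structure in Banach spaces}

Let $C\subset X$ be bounded and convex, and let $x\in C$. The point $x$ is \textit{extreme} if $x=\frac{y+z}2$ with $y,z\in C$ forces $y=z$. It is \textit{strongly extreme} if for every $\eps>0$ there is $\delta>0$ such that
\[
y,z\in C,\quad \norm{x-\tfrac{y+z}{2}}<\delta\quad\Longrightarrow\quad\norm{y-z}<\eps .
\]
A functional $f\in X^*$ \textit{exposes} $x$ if $f(x-y)>0$ for all $y\in C\setminus\{x\}$. It \textit{strongly exposes} $x$ if for every $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:slice}
y\in C,\quad f(x-y)<\delta\quad\Longrightarrow\quad\norm{x-y}<\eps .
\end{equation}
These are the $\eps$-$\delta$ forms of the usual sequential definitions, and each strong notion implies the corresponding plain one. We write $\ext(C)$ and $\strext(C)$ for the sets of extreme and strongly extreme points. For a subspace $Z\subset X^*$, we write $\exp_Z(C)$ and $\strexp_Z(C)$ for the sets of points exposed and strongly exposed by elements of $Z$.

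\section{Main results}\label{sec:main}

We first point out, with an example, that both theorems of this section fail for every ultrafilter that is not CI.

\begin{ejem}
Let $C=\{y\in B_{\ell_2}:\sum_{n\geq2}|y(n)|/n\leq y(1)\}$. The origin is exposed by $-e_1^*$. It is not strongly extreme, since for $n\geq 2$ the two points $\frac12(\frac1n e_1\pm e_n)$ of $C$ are at distance $1$ and their midpoint tends to $0$. Suppose that $\U$ is not CI and let $(y_i)\in C^I$. For each $r>0$, countably many balls of radius $r$ cover $\ell_2$, so one of them contains $y_i$ for all $i$ in a member of $\U$. Hence $(y_i)$ converges along $\U$, and $C_\U=\J(C)$. Thus $\J(0)$ is exposed by $(-e_1^*)_\U$ but is not strongly extreme in $C_\U$.
\end{ejem}

\subsection{Extreme and strongly extreme points}

\begin{thm}\label{th:ext}
If $C$ is a bounded convex subset of a Banach space $X$ and $\U$ is a CI ultrafilter, then $\ext(C_\U)=\strext(C_\U)$.
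\end{thm}

\begin{proof}
Let $x=(x_i)_\U\in\ext(C_\U)$ and $\eps>0$. For $y=(y_i)_\U$ and $z=(z_i)_\U$ in $C_\U$, put
\begin{align*}
G(y,z)&=\max\left\{\norm{x-\tfrac{y+z}{2}},\ \eps-\norm{y-z}\right\}\\
&=\lim_\U\,\max\left\{\norm{x_i-\tfrac{y_i+z_i}{2}},\ \eps-\norm{y_i-z_i}\right\}.
\end{align*}
This function is strictly positive: if the first entry of the maximum vanishes, then $y=z$ and the second entry is $\eps$. By Lemma~\ref{lem:min} with $S=C\times C$, it attains its minimum $\delta$, and so $\delta>0$. Now $\norm{x-\frac{y+z}2}<\delta$ forces $\eps-\norm{y-z}\geq\delta$, whence $\norm{y-z}<\eps$. Thus $x$ is strongly extreme.
\end{proof}

\subsection{Exposed and strongly exposed points}

\begin{thm}\label{th:exp}
Let $C$ be a bounded convex subset of a Banach space $X$ and let $\U$ be a CI ultrafilter. If $f\in(X^*)_\U$ exposes a point $x$ of $C_\U$, then $f$ strongly exposes $x$. In particular, $\exp_{(X^*)_\U}(C_\U)=\strexp_{(X^*)_\U}(C_\U)$.
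\end{thm}

\begin{proof}
Write $x=(x_i)_\U$ and $f=(f_i)_\U$, and let $\eps>0$. For $y=(y_i)_\U\in C_\U$, put
\begin{align*}
H(y)&=\max\left\{f(x-y),\ \eps-\norm{x-y}\right\}\\
&=\lim_\U\,\max\left\{f_i(x_i-y_i),\ \eps-\norm{x_i-y_i}\right\}.
\end{align*}
This function is strictly positive: the first entry is positive if $y\neq x$, and the second is $\eps$ if $y=x$. By Lemma~\ref{lem:min} with $S=C$, it attains its minimum $\delta$, and so $\delta>0$. Now $f(x-y)<\delta$ forces $\eps-\norm{x-y}\geq\delta$, whence $\norm{x-y}<\eps$.
\end{proof}

\section{Extremality and uniformity}\label{sec:uniform}

So far we have used only the existence of the minimum in Lemma~\ref{lem:min}. We now use its value. Throughout this section, $C$ is a bounded convex subset of a Banach space $X$ and $I$ is an infinite set.

A \textit{slice} of $C$ is a set $S(C,f,\eta)=\{y\in C: f(y)>\sup_Cf-\eta\}$, where $f\in X^*$ and $\eta>0$. Given a subspace $Z\subset X^*$, we write $x\in\dent_Z(C)$ if $x$ lies in slices of arbitrarily small diameter given by elements of $Z$. For $Z=X^*$ these are the \textit{denting} points. The slices given by $f$ that contain $x$ are the sets $\{y\in C:f(x-y)<\delta\}$ with $\delta>0$. Hence $x\in\dent_Z(C)$ if and only if for each $\eps>0$ there are $f\in Z$ and $\delta>0$ satisfying \eqref{eq:slice}.

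For $x\in C$, $f\in X^*$ and $\eps>0$, define
\begin{align*}
\alpha_C(x,\eps)&=\inf_{y,z\in C}\max\left\{\norm{x-\tfrac{y+z}2},\ \eps-\norm{y-z}\right\},\\
\beta_C(x,f,\eps)&=\inf_{y\in C}\max\left\{f(x-y),\ \eps-\norm{x-y}\right\},\\
\gamma_C(x,\eps)&=\sup_{f\in B_{X^*}}\beta_C(x,f,\eps).
\end{align*}
If $\beta_C(x,f,\eps)\geq\delta>0$, then \eqref{eq:slice} holds. Conversely, \eqref{eq:slice} gives $\beta_C(x,f,2\eps)\geq\min\{\delta,\eps\}$. The same reasoning applies to $\alpha_C$. Therefore the positivity for all $\eps>0$ of $\alpha_C(x,\eps)$, $\beta_C(x,f,\eps)$ or $\gamma_C(x,\eps)$ means, respectively, that $x$ is strongly extreme, strongly exposed by $f$, or denting.

\begin{thm}\label{th:moduli}
Let $\U$ be any ultrafilter on $I$, let $x=(x_i)_\U\in C_\U$ and let $f=(f_i)_\U\in(X^*)_\U$. Then:
\begin{enumerate}
\item[(a)] $x\in\strext(C_\U)$ if and only if $\lim_\U\alpha_C(x_i,\eps)>0$ for all $\eps>0$;
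\item[(b)] $f$ strongly exposes $x$ if and only if $\lim_\U\beta_C(x_i,f_i,\eps)>0$ for all $\eps>0$;
\item[(c)] $x\in\dent_{(X^*)_\U}(C_\U)$ if and only if $\lim_\U\gamma_C(x_i,\eps)>0$ for all $\eps>0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:min}, the limits in (a) and (b) equal $\alpha_{C_\U}(x,\eps)$ and $\beta_{C_\U}(x,f,\eps)$. Applying the lemma again, with $S=B_{X^*}$ and $g_i=-\beta_C(x_i,\cdot,\eps)$, we see that the limit in (c) is the supremum of $\beta_{C_\U}(x,h,\eps)$ over $h\in(B_{X^*})_\U$. This proves (c), since every element of $(X^*)_\U$ is a positive multiple of such an $h$.
\end{proof}

For constant families we recover \cite[Theorems~3.7, 3.15 and~3.19]{GGR}.

\begin{coro}
Let $x\in C$ and let $\U$ be an ultrafilter on $I$. Then $x$ is strongly extreme, denting or strongly exposed in $C$ if and only if $\J(x)$ belongs to $\strext(C_\U)$, $\dent_{(X^*)_\U}(C_\U)$ or $\strexp_{(X^*)_\U}(C_\U)$, respectively. If $\U$ is CI, the first and third sets may be replaced by $\ext(C_\U)$ and $\exp_{(X^*)_\U}(C_\U)$.
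\end{coro}

\begin{proof}
If $f\in(X^*)_\U$ strongly exposes $\J(x)$, then $f\circ\J$ strongly exposes $x$. The other implications are Theorem~\ref{th:moduli} for constant families. The last sentence follows from Theorems~\ref{th:ext} and~\ref{th:exp}.
\end{proof}

We turn to conditions that involve all free ultrafilters on $I$. Recall that every infinite subset of $I$ belongs to one of them. In the next result, limits in $i$ are taken along the cofinite filter.

\begin{coro}
For $(x_i)\in C^I$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(x_i)_\U\in\strext(C_\U)$ for all free ultrafilters $\U$ on $I$;
\item[(ii)] $(x_i)_\U\in\ext(C_\U)$ for all free ultrafilters $\U$ on $I$;
\item[(iii)] if $(y_i),(z_i)\in C^I$ and $\norm{x_i-\frac{y_i+z_i}2}\to0$, then $\norm{y_i-z_i}\to0$;
\item[(iv)] $\liminf_i\alpha_C(x_i,\eps)>0$ for all $\eps>0$.
\end{enumerate}
\end{coro}

\begin{proof}
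Theorem~\ref{th:moduli}(a) gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Under (ii), the families in (iii) satisfy $\lim_\U\norm{y_i-z_i}=0$ for every free $\U$, so (iii) holds. If (iv) fails for some $\eps$, there are distinct indices $i_n$ and points $y_{i_n},z_{i_n}\in C$ with
\[
\norm{x_{i_n}-\tfrac{y_{i_n}+z_{i_n}}2}<\tfrac1n,\qquad\norm{y_{i_n}-z_{i_n}}>\eps-\tfrac1n .
\]
Putting $y_i=z_i=x_i$ for the remaining indices, we see that (iii) fails.
\end{proof}

Condition (iv) holds on $I$ exactly when it holds on every countably infinite subset of $I$, so the same is true of (ii). Together with this observation, the corollary contains \cite[Theorem~3.9]{GGR}.

Finally we consider the uniform notions of \cite[Definitions~3.12 and~3.16]{GGR}, the second of which goes back to J.~Lindenstrauss \cite{Lindenstrauss}.

\begin{defi}
A family $(x_i)\in C^I$ is \textit{uniformly denting} if for each $\eps>0$ there are $\eta>0$ and functionals $f_i\in B_{X^*}$ such that, for all $i$, the slice $S(C,f_i,\eta)$ contains $x_i$ and has diameter less than $\eps$. If the same functionals serve for every $\eps$, we say that $(f_i)$ \textit{uniformly strongly exposes} $(x_i)$.
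\end{defi}

\begin{coro}\label{cor:unif}
Let $(x_i)\in C^I$.
\begin{enumerate}
\item[(a)] If $(x_i)$ is uniformly denting, then $(x_i)_\U\in\dent_{(X^*)_\U}(C_\U)$ for every ultrafilter $\U$ on $I$.
\item[(b)] If $(f_i)$ uniformly strongly exposes $(x_i)$, then $(f_i)_\U$ strongly exposes $(x_i)_\U$ for every ultrafilter $\U$ on $I$.
\item[(c)] If each $f_i\in B_{X^*}$ strongly exposes $x_i$, and $(f_i)_\U$ exposes $(x_i)_\U$ for every free ultrafilter $\U$ on $I$, then $(f_i)$ uniformly strongly exposes $(x_i)$.
\end{enumerate}
\end{coro}

\begin{proof}
For (a) and (b) we borrow the midpoint argument of \cite[Lemma~3.14]{GGR}. Suppose that $S(C,f_i,\eta)$ contains $x_i$ and has diameter less than $\eps$, and pick $w\in S(C,f_i,\eta/2)$. If $y\in C$ and $f_i(x_i-y)<\eta/2$, then $\frac{w+x_i}2$ and $\frac{w+y}2$ lie in $S(C,f_i,\eta)$, so $\norm{x_i-y}<2\eps$. Hence $\beta_C(x_i,f_i,4\eps)\geq\min\{\eta/2,2\eps\}$ for all $i$, and Theorem~\ref{th:moduli} applies.

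For (c), fix $\eps>0$ and put $b_i=\beta_C(x_i,f_i,\eps)>0$. If $\inf_ib_i=0$, there are distinct indices $i_n$ with $b_{i_n}\to0$. A free ultrafilter $\U$ containing $\{i_n:n\in\mathbb N\}$ is CI and satisfies $\lim_\U b_i=0$, which contradicts Theorems~\ref{th:exp} and~\ref{th:moduli}(b). So $\eta=\inf_ib_i>0$. Each slice $S(C,f_i,\eta)=\{y\in C:f_i(x_i-y)<\eta\}$ contains $x_i$ and has diameter at most $2\eps$.
\end{proof}

\begin{rema}
Corollary~\ref{cor:unif} corresponds to \cite[Theorems~3.13 and~3.17]{GGR}. In the latter, part (c) is stated under the weaker assumption that each $f_i$ exposes $x_i$. That assumption is not sufficient, because free ultrafilters ignore any single index. Take $C=\{y\in B_{\ell_1}:y\geq0\}$, $I=\mathbb N$ and $x_i=0$, with $f_1(y)=-\sum_ky(k)/k$ and $f_i(y)=-\sum_ky(k)$ for $i\geq2$. Every $f_i$ exposes $0$, and $(f_i)_\U$ strongly exposes $0$ in $C_\U$ for every free $\U$. However, $f_1$ does not strongly expose $0$.
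\end{rema}

\end{document}
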